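\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Nm}{\mathrm{Nm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strongly Regular Cayley Graphs]
{Strongly Regular Cayley Graphs of Index Four by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the theorems of Ge, Xiang and Yuan on Cayley
graphs defined by unions of cyclotomic classes in the index $4$ case, and we
recover both of their infinite families of strongly regular graphs. The proofs
use neither Stickelberger's theorem nor the evaluation of index $4$ Gauss sums.
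\end{abstract}

\maketitle

\section{Introduction}

A simple graph on $v$ vertices, with at least one edge and at least one
non-edge, is {\it strongly regular}, or an srg$(v,k,\lambda,\mu)$, when

(1) every vertex has $k$ neighbors,

(2) the two ends of every edge have $\lambda$ common neighbors, and

(3) the two ends of every non-edge have $\mu$ common neighbors.

The Paley graphs are familiar examples, and many more are described in
\cite{BH}. The {\it restricted eigenvalues} of a regular graph are the
eigenvalues of its adjacency matrix on the space of vectors with coordinate sum
zero. They provide the usual test for strong regularity.

\begin{theorem}[{\cite[Section 9.1]{BH}}]\label{test}
A regular graph with at least one edge and at least one non-edge is strongly
regular if and only if its restricted eigenvalues take exactly two values.
\end{theorem}

For a subset $D=-D$ of $\F_q^*$, the {\it Cayley graph} $\Cay(\F_q,D)$ joins
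$x,y\in\F_q$ whenever $x-y\in D$. The additive characters form a basis of
eigenvectors. So if $\psi$ is the canonical additive character, the restricted
eigenvalues are the sums $\psi(aD)=\sum_{x\in D}\psi(ax)$ with $a\in\F_q^*$.

Schmidt and White \cite{SW} studied the case where $D$ is a subgroup containing
the nonzero elements of the prime field. They conjectured that the strongly
regular graphs of this kind are the subfield examples, the semi-primitive
examples, and eleven sporadic graphs. Feng and Xiang \cite{FX} placed sporadic
graphs of index $2$ in infinite families by letting $D$ be a union of
cyclotomic classes. Ge, Xiang and Yuan \cite{GXY} carried out the construction
for index $4$. They showed that the resulting graph has at most five restricted
eigenvalues, and they characterized when it is strongly regular. This gave two
infinite families, whose restricted eigenvalues we denote by $r$ and $s$. For
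$m\ge1$ and $n=37^{m-1}$, the first has
\begin{equation}\label{fam1}
v=7^{9n},\quad k=\frac{v-1}{37},\quad
r=\frac{9\cdot7^{(9n-1)/2}-1}{37},\quad
s=\frac{-4\cdot7^{(9n+1)/2}-1}{37}.
\end{equation}
For $m\ge1$ and $n=13^{m-1}$, the second has
\begin{equation}\label{fam2}
v=3^{3n},\quad k=\frac{v-1}{13},\quad
r=\frac{3^{(3n+3)/2}-1}{13},\quad
s=\frac{-4\cdot3^{(3n-1)/2}-1}{13}.
\end{equation}

We know of three earlier proofs that these graphs are strongly regular (see
also the survey \cite{MWX}). Each depends on Stickelberger's prime ideal
factorization of Gauss sums. The proof in \cite{GXY} uses the evaluation of
index $4$ Gauss sums by Feng, Yang and Luo \cite{FYL}, followed by a
computation in five cases and another in fifteen. Wu \cite{Wu} handles even
index in general, using the exact power of $p$ dividing the Gauss sum,
quadratic relations among Gauss periods, and Parseval's identity. Momihara
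\cite{Mo}, whose work is the closest to ours, reduces each family to its first
member, which is taken as known. He factors a quotient of two Gauss sums into
prime ideals, deduces that after normalization it is a root of unity, and then
identifies that root. His theorem also covers cyclotomic classes whose order is
not a prime power, which we do not consider.

In this paper we prove Theorems 3.1 and 3.2 and Examples 4.1 and 4.2 of
\cite{GXY}, under the same numbers, without any ideal theory. The two theorems
come from the classical invariance of Gauss periods under $x\mapsto x^p$: it
shows that in the sum of periods forming an eigenvalue, only one term varies.
For the families, a sum over monic polynomials reduces every $m$ to $m=1$. The
one nontrivial graph with $m=1$ is then settled by hand, by counting points on
a line. Apart from Theorem~\ref{test} and basic algebra, we quote only the
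textbook identities of Proposition~\ref{basic}, and these are needed only for
Theorem~\ref{criterion}. The results themselves are known; what we offer is the
shorter route to them. Borrowed ideas are credited where they occur.

\section{Two lemmas on character sums}

We keep the hypotheses of \cite{GXY} throughout. Thus $p_1>5$ is a prime with
$p_1\equiv5\pmod 8$, $N=p_1^m$ with $m\ge1$, and $p\ne p_1$ is a prime with
$[\Z_N^*:\langle p\rangle]=4$. Put
\[
n=p_1^{m-1},\qquad \tilde f=\frac{p_1-1}{4},\qquad f=n\tilde f,\qquad
Q=p^{\tilde f},\qquad q=p^f=Q^n.
\]
The integers $n$, $\tilde f$ and $f$ are odd. The group $\Z_N^*$ is cyclic and
$\langle p\rangle$ has order $n\tilde f$. Hence $\langle p\rangle$ contains the
subgroup of order $n$, which is the kernel of reduction modulo $p_1$. This has
two consequences.

\begin{itemize}
\item[(a)] Every integer congruent to $1$ modulo $p_1$ is a power of $p$ modulo
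$N$. Modulo $p_1$, the powers of $p$ form the subgroup $H$ of index $4$ in
$\Z_{p_1}^*$.
\item[(b)] We have $Q\equiv1\pmod{p_1}$, and $Q$ has order $n$ modulo $N$.
\end{itemize}

Let $\zeta_N=e^{2\pi\sqrt{-1}/N}$ and $\zeta=\zeta_N^n$. Fix a primitive root
$h$ modulo $p_1$, and set
\[
\eta_i=\sum_{x\in h^iH}\zeta^x\qquad(0\le i\le3).
\]
The $\eta_i$ have sum $-1$. They are linearly independent over $\mathbb{Q}$,
because $\zeta,\zeta^2,\dots,\zeta^{p_1-1}$ are.

If $F$ is a finite field with canonical additive character $\psi$, and $\chi$
is a multiplicative character of $F$, we write
$g(\chi)=\sum_{x\in F^*}\chi(x)\psi(x)$.

\begin{proposition}[{\cite[Chapter 5]{LN}}]\label{basic}
If $\chi$ is nontrivial, then $|g(\chi)|^2=|F|$ and
$g(\bar\chi)=\chi(-1)\overline{g(\chi)}$. If $\chi^2$ is also nontrivial, then
\[
g(\chi)^2=g(\chi^2)\sum_{x\ne0,1}\chi(x)\chi(1-x).
\]
\end{proposition}

Our first lemma is the classical condition for biquadratic residue difference
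sets; see Chowla \cite{Ch} and Lehmer \cite{Le}. We include the standard proof.

\begin{lemma}\label{quartic}
If some $|\eta_i|^2$ is rational, then $p_1-1$ is a square. If some
$|1+\eta_i|^2$ is rational, then $p_1-9$ is a square.
\end{lemma}

\begin{proof}
After a Galois conjugation we may take $i=0$. Let $\kappa$ be a character of
order $4$ of $\F_{p_1}^*$, so that $\kappa(-1)=-1$. Put $G=g(\kappa)$ and
$R=g(\kappa^2)$. By Proposition~\ref{basic}, $R=\pm\sqrt{p_1}$,
$g(\bar\kappa)=-\bar G$, and $G^2=(A+B\sqrt{-1})R$ for integers $A,B$ with
$A^2+B^2=p_1$. The indicator function of $H$ is
$(1+\kappa+\kappa^2+\bar\kappa)/4$, so $4\eta_0=-1+R+G-\bar G$. For
$\epsilon\in\{0,1\}$ and $t=4\epsilon-1$ we get
\[
16\,|\epsilon+\eta_0|^2=(t+R)^2-(G-\bar G)^2=t^2+3p_1+2(t-A)R.
\]
If this is rational, then $A=t$ and $p_1-t^2=B^2$.
\end{proof}

The second lemma passes from $\F_q$ to $\F_Q$. It is a form of Momihara's
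identity for relative Gauss sums \cite{Mo} in the case $N=p_1^m$. We prove it
by summing a multiplicative weight over monic polynomials, as Weil \cite{We}
did for the Davenport--Hasse lifting formula. That technique is also applied to
the closely related Davenport--Hasse product formula in
\cite[Theorem 18.92]{WZ}, and we claim no novelty for it. It is effective here
because (b) makes all the terms of lower degree vanish.

For $d\ge1$, let $\psi_d$ be the canonical additive character of $\F_{Q^d}$,
and let $\Nm_d$ be the norm from $\F_{Q^d}$ to $\F_Q$.

\begin{lemma}\label{descent}
Let $\chi$ be a character of order $p_1$ of $\F_Q^*$, and put
\[
S_d=\sum_{y\in\F_{Q^d}^*}\chi(\Nm_d\,y)\,\psi_d(y^n).
\]
Then
\[
S_n=n\,Q^{(n-1)/2}\sum_{x\in\F_Q^*}\chi(x)\,\psi_1(nx).
\]
\end{lemma}

\begin{proof}
{\it Step 1: $S_d=0$ for $1\le d<n$.} The character $\chi\circ\Nm_d$ has order
$p_1$, so it is nontrivial on some $z\in\F_{Q^d}^*$ whose order is a power of
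$p_1$. By (b), $N\nmid Q^d-1$, and therefore $z^n=1$. Replacing $y$ by $zy$
gives $S_d=\chi(\Nm_d\,z)S_d$, so $S_d=0$.

\smallskip
{\it Step 2: passing to polynomials.} Let $P\in\F_Q[X]$ be monic with
$P(0)\ne0$, and let $y_1,\dots,y_d$ be its roots, repeated according to
multiplicity. Define
\[
W(P)=\chi(y_1\cdots y_d)\,\psi_1(y_1^n+\dots+y_d^n).
\]
Then $W(P_1P_2)=W(P_1)W(P_2)$. Let $L_d$ be the sum of $W(P)$ over all such $P$
of degree $d$; in particular $L_0=1$.

For $y\in\F_{Q^d}^*$ put $P_{d,y}=\prod_{i=0}^{d-1}(X-y^{Q^i})$, so that
$S_d=\sum_yW(P_{d,y})$. If $y$ has degree $\delta$ over $\F_Q$, then $P_{d,y}$
is the $(d/\delta)$-th power of the minimal polynomial of $y$. So the number of
$d$ with $P_{d,y}\mid P$ is the multiplicity of $y$ as a root of $P$. Each $P$
of degree $n$ is therefore divisible by $P_{d,y}$ for exactly $n$ pairs
$(d,y)$. Summing $W(P)$ over $P$ and these pairs, and using Step 1, we find
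\[
nL_n=\sum_{d=1}^nS_dL_{n-d}=S_n.
\]

{\it Step 3: computing $L_n$.} Write $P=X^n+c_1X^{n-1}+\dots+c_n$, and let
$\sigma_t$ be the sum of the $t$-th powers of its roots. As $n$ is odd,
$W(P)=\chi(-c_n)\psi_1(\sigma_n)$. Newton's identities
\[
\sigma_t=-tc_t-(c_1\sigma_{t-1}+\dots+c_{t-1}\sigma_1)\qquad(1\le t\le n)
\]
show that $\sigma_t+tc_t$ depends only on $c_1,\dots,c_{t-1}$. Let $i$ be the
least index with $c_i\ne0$. Then $\sigma_1=\dots=\sigma_{i-1}=0$,
$\sigma_i=-ic_i$, and
\begin{equation}\label{newton}
\sigma_n=-nc_n-\sum_{i\le t\le n-i}c_t\sigma_{n-t}.
\end{equation}

Suppose that $i<n/2$. Let $c_{n-i}$ range over $\F_Q$ with the other
coefficients fixed; this changes neither $i$ nor $c_n$. In (\ref{newton}) only
the terms $t=i$ and $t=n-i$ involve $c_{n-i}$, and they give
\[
\sigma_n=\big((n-i)+i\big)c_ic_{n-i}+\text{constant}.
\]
Since $nc_i\ne0$ in $\F_Q$, the weights of these $Q$ polynomials add up to
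zero.

Only the polynomials with $i>n/2$ remain. For them $\sigma_n=-nc_n$, and the
$(n-1)/2$ coefficients $c_t$ with $n/2<t<n$ are arbitrary. Putting $x=-c_n$, we
obtain $L_n=Q^{(n-1)/2}\sum_{x\ne0}\chi(x)\psi_1(nx)$.
\end{proof}

\section{Cyclotomic classes and the eigenvalues of the Cayley graphs}

Fix a primitive element $\gamma$ of $\F_q$, and let $\psi=\psi_n$ be the
canonical additive character of $\F_q$. For $a\in\Z_N$, the cyclotomic class
$C_a$ and the Gauss period $\tau_a$ are
\[
C_a=\gamma^a\langle\gamma^N\rangle,\qquad \tau_a=\psi(C_a).
\]
The connection set studied in \cite{GXY} is
\[
D=C_0\cup C_1\cup\dots\cup C_{n-1}.
\]

\begin{theorem}\label{main}
The graph $\Cay(\F_q,D)$ is simple, undirected and regular of valency
$|D|=(q-1)/p_1$. Its restricted eigenvalues take at most five values.
\end{theorem}

\begin{proof}
The first assertion holds because $0\notin D$ and $-1=(-1)^N\in C_0$.

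The map $x\mapsto x^p$ preserves $\psi$ and carries $C_a$ onto $C_{pa}$. Hence
$\tau_{pa}=\tau_a$. If $n\nmid a$, then $\gcd(ap_1,N)$ divides $n$, so
$a(1+p_1t)\equiv a+n\pmod N$ for some integer $t$. By (a), $1+p_1t$ is a power
of $p$ modulo $N$. Therefore
\begin{equation}\label{periodic}
\tau_{a+n}=\tau_a\qquad\text{whenever } n\nmid a.
\end{equation}

Now let $a$ be arbitrary. In the sum
$\psi(\gamma^aD)=\tau_a+\tau_{a+1}+\dots+\tau_{a+n-1}$, the subscripts cover
each residue class modulo $n$ once. Let $nj$ be the one divisible by $n$. By
(\ref{periodic}), the other terms add up to $c=\tau_1+\dots+\tau_{n-1}$, which
does not depend on $a$. So the restricted eigenvalues are the numbers
\begin{equation}\label{eig}
e_j:=\psi(\gamma^{nj}D)=c+\tau_{nj}\qquad(j\in\Z_{p_1}).
\end{equation}
Since $e_{pj}=e_j$, the function $j\mapsto e_j$ is constant on each of the five
sets $\{0\}$, $H$, $hH$, $h^2H$, $h^3H$.
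\end{proof}

The criterion of \cite{GXY} is phrased in terms of the Gauss sum
$g(\bar\theta)$, where $\theta$ is the character of $\F_q^*$ with
$\theta(\gamma)=\zeta_N$. We show that its coordinates with respect to the
$\eta_i$ are just differences of eigenvalues. In
$g(\bar\theta)=\sum_{a\in\Z_N}\tau_a\zeta_N^{-a}$, each nonzero residue class
modulo $n$ contributes zero, by (\ref{periodic}) and $\sum_j\zeta^{-j}=0$. Thus
\[
g(\bar\theta)=\sum_{j\in\Z_{p_1}}\tau_{nj}\zeta^{-j}
=\sum_{j\in\Z_{p_1}}(e_j-e_0)\zeta^{-j},
\]
that is,
\begin{equation}\label{coords}
g(\bar\theta)=\sum_{i=0}^3N_i\eta_i,\qquad\text{where } N_i=e_{-h^i}-e_0.
\end{equation}
The $N_i$ are integers. Indeed, $p$ has order $\tilde f>1$ modulo $p_1$, so
$\gcd(p-1,N)=1$ and $\F_p^*\subseteq C_0$; and the sum of $\psi$ over a coset
of $\F_p^*$ is $p-1$ or $-1$. By linear independence, (\ref{coords}) is the
only expansion of $g(\bar\theta)$ in the $\eta_i$ with rational coefficients.
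As in \cite{GXY}, we make the invertible substitution
\begin{align*}
M_0&=N_0+N_1+N_2+N_3, & M_1&=N_0+N_1-N_2-N_3,\\
M_2&=N_0-N_1+N_2-N_3, & M_3&=N_0-N_1-N_2+N_3.
\end{align*}
The quadruple in \cite[Theorem 3.2]{GXY} is the solution of a certain
Diophantine system that represents $g(\bar\theta)$; see the beginning of
Section 4 there. It equals ours divided by a power of $p$, so the ratio
$M=(M_0:M_1:M_2:M_3)$ is the same.

\begin{theorem}\label{criterion}
The graph $\Cay(\F_q,D)$ can be strongly regular only if $p_1-1$ or $p_1-9$ is
a square. When $p_1-1$ is a square, it is strongly regular if and only if $M$
is one of
\begin{equation}\label{list1}
\begin{gathered}
(1:1:1:1),\qquad(1:1:-1:-1),\\ (1:-1:1:-1),\qquad(1:-1:-1:1).
\end{gathered}
\end{equation}
When $p_1-9$ is a square, it is strongly regular if and only if $M$ is one of
\begin{equation}\label{list2}
\begin{gathered}
(3:-1:-1:-1),\qquad(3:-1:1:1),\\ (3:1:-1:1),\qquad(3:1:1:-1).
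\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Let $I=\{i: N_i\ne0\}$, which is nonempty because $g(\bar\theta)\ne0$. By
(\ref{coords}) and Theorem~\ref{test}, the graph is strongly regular if and
only if the $N_i$ with $i\in I$ have a common value $u$. The list (\ref{list1})
says precisely that this happens with $|I|=1$, and (\ref{list2}) that it
happens with $|I|=3$. So either list is sufficient.

Conversely, assume that the graph is strongly regular, and put
$\alpha=\sum_{i\in I}\eta_i$. Then $g(\bar\theta)=u\alpha$, so
$|\alpha|^2=q/u^2$ is rational. If $|I|=4$, then $\alpha=-1$ and $q=u^2$, which
is impossible as $f$ is odd. To exclude $|I|=2$ we use a difference set, as Wu
\cite{Wu} does. Let $Y=\bigcup_{i\in I}h^iH$, and let $\nu_d$ count the pairs
$(x,y)\in Y^2$ with $x-y=d$. Since
$|\alpha|^2=|Y|+\sum_{d\ne0}\nu_d\zeta^d$ is rational, the $\nu_d$ with $d\ne0$
are all equal. Hence $p_1-1=4\tilde f$ divides $|Y|(|Y|-1)$, which is false for
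$|Y|=2\tilde f$.

If $|I|=1$, then $M$ is in (\ref{list1}), $\alpha=\eta_i$ for some $i$, and
$p_1-1$ is a square by Lemma~\ref{quartic}. If $|I|=3$, then $M$ is in
(\ref{list2}), $\alpha=-1-\eta_i$ for some $i$, and $p_1-9$ is a square by the
same lemma. Finally, $p_1-1$ and $p_1-9$ are not both squares, since the only
squares differing by $8$ are $1$ and $9$.
\end{proof}

We next determine how the eigenvalues depend on $m$. The element
$\beta=\Nm_n\,\gamma$ is primitive in $\F_Q$. For $j\in\Z_{p_1}$ put
\[
B_j=\beta^j\langle\beta^{p_1}\rangle,\qquad
\tilde e_j=\sum_{x\in B_j}\psi_1(nx).
\]
Multiplication by $n$ permutes the classes $B_j$. So the $\tilde e_j$ are the
numbers $\psi_1(B_j)$ in some order. These are the restricted eigenvalues of
$\Cay(\F_Q,B_0)$, which is the graph with $m=1$. The last assertion of the next
theorem is \cite[Corollary 3.5]{Wu} for index $4$; see also \cite{Mo}.

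\begin{theorem}\label{lift}
For every $j\in\Z_{p_1}$,
\begin{equation}\label{scale}
p_1e_j+1=Q^{(n-1)/2}\,(p_1\tilde e_j+1).
\end{equation}
In particular, $\Cay(\F_q,D)$ is strongly regular if and only if
$\Cay(\F_Q,B_0)$ is.
\end{theorem}

\begin{proof}
We compare the Fourier transforms on $\Z_{p_1}$ of the two sides of
(\ref{scale}). The sets $\gamma^{nj}D$ partition $\F_q^*$, and the $B_j$
partition $\F_Q^*$. Hence $\sum_je_j=\sum_j\tilde e_j=-1$, and both sides have
sum zero.

Now let $\omega\ne1$ be a complex $p_1$-th root of unity, and define $\chi$ by
$\chi(\beta)=\omega$. On the coset $\gamma^j\langle\gamma^{p_1}\rangle$ we have
$\chi(\Nm_n\,y)=\omega^j$, and $y\mapsto y^n$ maps this coset $n$-to-one onto
$C_{nj}$. By (\ref{eig}) and Lemma~\ref{descent},
\[
\sum_je_j\omega^j=\sum_j\tau_{nj}\omega^j=\frac{S_n}{n}
=Q^{(n-1)/2}\sum_j\tilde e_j\omega^j.
\]
This proves (\ref{scale}). The last assertion follows by Theorem~\ref{test}.
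\end{proof}

\begin{remark}
The value $4$ of the index plays no role in Lemma~\ref{descent} or in Theorems
\ref{main} and \ref{lift}. Their proofs apply to any odd prime $p_1$ and any
index $w$ dividing $p_1-1$, with $\tilde f=(p_1-1)/w$ and with $w+1$ in place
of five. This recovers the bound on the number of eigenvalues in \cite{Wu}.
\end{remark}

\section{The two infinite families of strongly regular Cayley graphs}

Suppose that $p$ has order $\tilde f=(p_1-1)/4$ modulo $p_1$ and that
$p_1^2\nmid p^{\tilde f}-1$. By the binomial theorem, $p$ then has order
$\tilde fp_1^{m-1}$ modulo $p_1^m$, so the index is $4$ for every $m\ge1$. By
Theorem~\ref{lift}, it remains only to find the numbers $\psi_1(B_j)$.

\begin{example}
Take $p=7$ and $p_1=37$, so that $Q=7^9$. We have $7^3\equiv10\pmod{37}$ and
$Q-1=342\cdot37\cdot3189$, and $37$ divides neither $342$ nor $3189$. So the
index is $4$ for every $m$.

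The graph with $m=1$ is one of the sporadic graphs of \cite{SW}; see also
Batten and Dover \cite{BD}. We verify it directly. As in \cite{SW}, we combine
a congruence with two moments, but we obtain the congruence by expanding a
polynomial, in the manner of the Chevalley--Warning theorem.

Let $K=\F_{343}$, and let $T(x)=x+x^{7^3}+x^{7^6}$ be the trace from $\F_Q$ to
$K$. The cosets of $K^*$ in $\F_Q^*$ are the points of the projective plane
over $K$, and each $B_j$ is a union of $3189$ points. Let $z_j$ be the number
of these on the line $T=0$. The sum of $\psi_1$ over a point is $342$ if the
point is on this line, and $-1$ otherwise. Thus
\begin{equation}\label{line}
\psi_1(B_j)=343z_j-3189.
\end{equation}

We first show that $z_j\equiv4\pmod7$. Since $342=6(1+7+7^2)$,
\[
T(x)^{342}=\prod_{i=0}^2\big(x^{7^i}+x^{7^{i+3}}+x^{7^{i+6}}\big)^6.
\]
For each monomial $x^E$ in the expansion, the nine base $7$ digits of $E$ have
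sum $18$. Moreover $\sum_{x\in B_j}x^E=0$ unless $E=t(Q-1)/37$ for an integer
$t$, where necessarily $0<t<37$. Suppose that $E$ has this form. Multiplication
by $7$ modulo $Q-1$ shifts the digits cyclically. So the nine cyclic shifts of
$E$ are the numbers $t'(Q-1)/37$, where $t'$ runs over the least positive
residues in the coset $tH$. These shifts add up to $18(Q-1)/6$, so the residues
add up to $111$. However,
\[
H=\{1,7,9,10,12,16,26,33,34\},\quad 2H=\{2,14,15,18,20,24,29,31,32\},
\]
and the four cosets $H$, $2H$, $-H$, $-2H$ have sums $148$, $185$, $185$,
$148$. Hence no such $E$ occurs. As $T(x)^{342}=1$ whenever $T(x)\ne0$, we have
in $\F_Q$
\[
0=\sum_{x\in B_j}T(x)^{342}=342\,(3189-z_j).
\]
Therefore $z_j\equiv3189\equiv4\pmod7$.

A line has $344$ points, so $\sum_jz_j=344$. The sum $\sum_jz_j(z_j-1)$ counts
the ordered pairs of distinct points $xK^*$, $axK^*$ on the line with
$a\in B_0$. There are $3188$ choices for the coset $aK^*\ne K^*$. For each of
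them, the independent linear equations $T(x)=T(ax)=0$ determine exactly one
point $xK^*$. Hence $\sum_jz_j(z_j-1)=3188$, and
\[
\sum_j(z_j-4)(z_j-11)=3188-14\cdot344+44\cdot37=0.
\]
By the congruence no term is negative, so every $z_j$ is $4$ or $11$. Both
values occur, because $37\nmid344$.

By (\ref{line}), the $\tilde e_j$ take the two values $584$ and $-1817$. So
$37\tilde e_j+1$ takes the values $9\cdot7^4$ and $-4\cdot7^5$.
Theorem~\ref{lift} now shows that $\Cay(\F_q,D)$ is strongly regular for every
$m\ge1$, with the parameters (\ref{fam1}).
\end{example}

\begin{example}
Take $p=3$ and $p_1=13$. Here $Q=27=1+2\cdot13$, so the index is again $4$ for
every $m$. Each class $B_j$ has the form $\{x,-x\}$. Hence $\psi_1(B_j)$ is $2$
if $x$ has trace zero over $\F_3$, and is $-1$ otherwise. Thus
$13\tilde e_j+1$ takes the two values $3^3$ and $-4\cdot3$. By
Theorem~\ref{lift}, $\Cay(\F_q,D)$ is strongly regular for every $m\ge1$, with
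the parameters (\ref{fam2}).
\end{example}

\end{document}
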